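# The cyclotomic structure on the cyclic bar construction, by a direct calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeltveit, Blumberg, Gerhardt, Hill, Lawson and Mandell proved that the cyclic bar construction of a cofibrant associative or cofibrant commutative orthogonal ring spectrum is cyclotomic. We give an elementary proof that treats both cases at once. Points of the cyclic bar construction are labelled configurations on the circle, and they have a unique reduced form. The vectors $(1,z,\dots,z^{n-1})$ give a circle-equivariant diagonal on configurations, and summation over $C_n$ undoes it. The proof uses neither the theory of the norm nor edgewise subdivision.

## 1. Introduction

Let $G=S^1$. For an orthogonal ring spectrum $R$, put
$$T=T(R)=N_e^{S^1}R=\mathcal I_{\mathbb R^\infty}^{U}\,|N^{\mathrm{cyc}}_\wedge R|,$$
the cyclic bar construction indexed on a complete $G$-universe. Let $\Phi_n=\rho_n^*\Phi^{C_n}$ be the point-set geometric fixed point functor, recalled in §2. Let $c_{m,n}\colon\Phi_{mn}\to\Phi_m\Phi_n$ be the canonical map. Write $X^c\to X$ for a functorial cofibrant replacement that is a level equivalence.

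A *cyclotomic structure* on an orthogonal $G$-spectrum $X$ [BM1, §4] consists of maps $t_n\colon\Phi_nX\to X$ for $n\ge1$, subject to two conditions. First,
$$t_{mn}=t_m\circ\Phi_m(t_n)\circ c_{m,n}.\tag{1}$$
Second, each composite $\Phi_nX^c\to\Phi_nX\to X$ is an isomorphism on $\pi_*^H$ for all finite $H<G$.

**Theorem.** *Let $R$ be a cofibrant associative or a cofibrant commutative orthogonal ring spectrum. There are isomorphisms $t_n\colon\Phi_nT\to T$, natural in $R$, that satisfy (1). For every $G$-representation $V$, the composite*
$$(\Phi_nT^c)(V)\longrightarrow(\Phi_nT)(V)\longrightarrow T(V)$$
*is a weak $G$-equivalence. In particular, $N_e^{S^1}R$ is naturally a cyclotomic spectrum.*

The last sentence is the main theorem of [ABGHLM] (Theorem 1.5). No connectivity is assumed. Cofibrancy may be taken in the standard, positive or flat model structures.

### Earlier proofs

Kro [Kr] constructed the isomorphisms for cofibrant associative rings. Stolz [St] and Brun–Dundas–Stolz [BDS] treated commutative rings.

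The proof in [ABGHLM] subdivides the cyclic bar construction and applies the Hill–Hopkins–Ravenel isomorphism $X\cong\Phi^{C_n}X^{\wedge n}$ [HHR, B.209] in each simplicial degree. The commutative case needs a further calculation with symmetric powers. The derived statement is then obtained by induction over latching objects.

Malkiewich [Ma] simplified the compatibility checks by means of a rigidity theorem. Dotto–Malkiewich–Patchkoria–Sagave–Woo [DMPSW] treat both cases together through flat ring spectra, using Stolz's form of the diagonal isomorphism. Blumberg–Mandell [BM2] develop a general comparison of point-set and derived geometric fixed points for commutative rings. All these proofs of the theorem rest on a prior equivariant analysis of smash powers.

The Tate diagonal of Nikolaus–Scholze [NS] produces a different kind of cyclotomic structure. It does not by itself identify the genuine equivariant homotopy type of $T(R)$.

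### What is new

The proof is new. It replaces the equivariant analysis of smash powers, and the simplicial assembly that follows it, by one description of the spaces $T(Z)^{C_n}$ (Proposition 4). The isomorphism, identity (1) and the derived statement all follow from that description. The main new ingredient is formula (6), which defines a $G$-equivariant diagonal on the realized spaces, before any passage to geometric fixed points.

Besides the definitions of [MM, MMSS] and basic facts about cell complexes and mapping telescopes, we use two standard results, stated in §3. One describes the circle action on a cyclic realization. The other is the filtration of a free extension of monoids.

Some of the ideas are classical. The reduced form is an Eilenberg–Zilber lemma. The principle that fixed configurations come from the quotient circle is familiar from the cyclic bar construction of a monoid [BHM]. Lemma 1 is a levelwise form of the comparison in [MM, V.4].

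## 2. Geometric fixed points

Spaces are compactly generated and weak Hausdorff. For finite-dimensional inner product spaces $V$ and $Z$, let $\mathcal J^\circ(V,Z)$ be the space of pairs $(\alpha,u)$, where $\alpha\colon V\to Z$ is a linear isometric embedding and $u\in Z$ is orthogonal to $\alpha V$. Let $\mathcal J(V,Z)$ be its one-point compactification. Composition is $(\beta,v)(\alpha,u)=(\beta\alpha,v+\beta u)$.

An orthogonal spectrum is a based continuous functor on $\mathcal J$. If $G$ acts on both $X$ and $Z$, give $X(Z)$ the diagonal action. This is the value of $\mathcal I_{\mathbb R^\infty}^UX$ at $Z$.

Fix $n$ and write $C=C_n$. We make every space of $C$-fixed points a $G$-space through $\rho_n$, so that $g^n$ acts as $g$ did.

For a representation $Z$, let $\phi Z$ be $Z^C$ with this action and with its inner product divided by $n$. This normalization makes the diagonal $V\to(V^{\oplus n})^C$ an isometry. It is implicit in the identification $(\mathrm{Ind}_e^CV)^C=V$ used to define the diagonal in [ABGHLM, §2.4]; compare [Wi, §2.1]. The appendix shows that it is necessary, and translates the theorem to the unnormalized convention.

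By definition, $\Phi_nX$ is the left Kan extension of $Z\mapsto X(Z)^C$ along $\phi$, from the category with morphism spaces $\mathcal J(Z_1,Z_2)^C$ [MM, V.4]. The map $c_{m,n}$ is induced by the equality $X(Z)^{C_{mn}}=(X(Z)^{C_n})^{C_m}$.

For a $G$-representation $V$, let $\tilde V$ be the same vector space with $g$ acting as $g^n$ and with the inner product multiplied by $n$. Then $\phi\tilde V=V$. Every $G$-representation has the form $\tilde V\oplus W$ with $W^C=0$. From now on, $W$ always denotes a $G$-representation with $W^C=0$.

Let $L(W_1,W_2)$ be the compact space of $C$-equivariant linear isometric embeddings. Then
$$\mathcal J(\tilde V_1\oplus W_1,\tilde V_2\oplus W_2)^C=\mathcal J(V_1,V_2)\wedge L(W_1,W_2)_+ .\tag{2}$$
The Yoneda lemma therefore reduces the Kan extension to
$$(\Phi_nX)(V)=\Big(\bigvee_W X(\tilde V\oplus W)^C\Big)\Big/\big(\xi\sim(1\oplus\lambda)_*\xi\ \text{ for }\lambda\in L(W_1,W_2)\big).\tag{3}$$

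To derive $\Phi_n$, choose representations $U_1\subset U_2\subset\cdots$ with $U_k^C=0$ such that every $W$ embeds in some $U_k$. Let $\mathrm{Tel}\,X(V)$ be the unreduced mapping telescope of the spaces $X(\tilde V\oplus U_k)^C$. This construction takes level equivalences to weak $G$-equivalences.

**Lemma 1.** *If $X$ is a cofibrant orthogonal $G$-spectrum, the natural map $\mathrm{Tel}\,X(V)\to(\Phi_nX)(V)$ is a weak $G$-equivalence.*

*Proof.* The spaces involved are well based, so we may use reduced telescopes. Fixed points commute with wedges, and with pushouts and sequential colimits along closed embeddings. Hence so do both functors. Both also commute with smashing with a trivial $G$-space.

By the gluing lemma, it suffices to treat $X=\mathcal J(\tilde V_1\oplus W,-)\wedge A$ for a based $G$-CW complex $A$. By (2) and (3), the map is then the projection
$$\mathcal J(V_1,V)\wedge\big(\mathrm{tel}_k\,L(W,U_k)\big)_+\wedge A^C\longrightarrow\mathcal J(V_1,V)\wedge A^C .$$
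The telescope is $G$-contractible. Indeed, it has the homotopy type of a $G$-CW complex, and each fixed point space is equivalent to a product of infinite Stiefel manifolds. ∎

## 3. The points of $T$

### Configurations

Let $R$ be any orthogonal ring spectrum. A *label* in $Z$ is a pair $\ell=(P,y)$, where $P\subset Z$ is a linear subspace and $y\in R(P)$. If a linear map $f$ is isometric on $P$, put $f\ell=(fP,f_*y)$.

A *configuration* in $Z$ consists of:

- finitely many labels $(P_i,y_i)$ with mutually orthogonal $P_i$;
- a position $z_i\in S^1$ for each label, and a linear order on the labels at each position;
- a vector $u\in Z$ orthogonal to all the $P_i$.

By the definitions of smash product and realization, $T(Z)$ is a quotient of
$$\bigvee_{q;\,V_0,\dots,V_q}\Delta^q_+\wedge\mathcal J(V_0\oplus\dots\oplus V_q,Z)\wedge R(V_0)\wedge\dots\wedge R(V_q).\tag{4}$$
Read a point of $\Delta^q$ as the relative lengths of the arcs between $q+1$ cyclically ordered points $z_0=1,z_1,\dots,z_q$ of the circle. Each non-base point of (4) then gives a configuration, with $P_i$ the image of $V_i$. The identifications in (4), other than isometric changes of the $V_i$, are generated by the following rules.

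- **(R1)** If $y\in R(P)$ is the image of $y_0\in R(P_0)$ under $(P_0\subset P,\,v)$, replace $(P,y)$ by $(P_0,y_0)$ and $u$ by $u+v$.
- **(R2)** Replace consecutive labels $(P,y)$ and $(P',y')$ at one position by $(P\oplus P',yy')$.
- **(R3)** Insert or delete the unit label $(0,1)$.

These are the relations for the smash product, the faces and the degeneracies, respectively. A configuration with some $y_i=*$ represents the base point.

The standard circle action on a cyclic realization rotates the positions. This is because the realization of the representable cyclic set $\Lambda[q]$ is $S^1\times\Delta^q$, the space of $q+1$ cyclically ordered points recorded by the zeroth point and the arc lengths, with the rotation action [DHK; Dr, §3]. So if $Z$ is a representation, then $g\in G$ sends $u$ to $gu$, and sends a label $\ell$ at $z$ to the label $g\ell$ at $gz$.

### Reduced form

The rest of this section does not involve the circle action.

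A *cell* is a map
$$\mathcal J(V,-)\wedge_HA_+\longrightarrow\mathcal J(V,-)\wedge_HB_+,$$
where $H$ is a compact Lie group acting orthogonally on $V$, and $(B,A)$ is a pair of compact Hausdorff $H$-spaces. A map is *cellular* if it is a transfinite composite of pushouts of cells. A ring spectrum is *cellular* if its unit $\eta\colon\mathbb S\to R$ is cellular. Note that $*\to\mathbb S$ is itself a cell.

The pushout product $\square$ of two cells is the cell with data $V\oplus V'$, $H\times H'$ and $(B,A)\times(B',A')$. The smash product preserves colimits in each variable. So a pushout product of cellular maps is cellular, with the product cells attached in lexicographic order.

At each level, a cell is a closed embedding of compact Hausdorff spaces. If $*\to Y$ is cellular, the usual two facts about CW complexes therefore hold:

- **(C1)** The set $Y(Z)\smallsetminus *$ is the disjoint union of the open cells $\mathcal J^\circ(V,Z)\times_H(B\smallsetminus A)$.
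- **(C2)** A subset of $Y(Z)$ lies in a compact set if and only if it meets only finitely many open cells.

For (C2), each open cell lies in the compact image of its closed cell. Conversely, a set with at most one point in each open cell is closed, by induction over the attachments. The same holds for its subsets, so it is discrete, and it is finite if it lies in a compact set.

**Lemma 2.** *A cofibrant associative or cofibrant commutative ring spectrum is a retract, as a ring, of a cellular one.*

*Proof.* It is a retract of a transfinite composite, starting at $\mathbb S$, of free extensions $R'\to R''$ along generating cofibrations $i$ of spectra. Each such $i$ is a cell.

As a map of spectra, a free extension is a sequential composite of pushouts of the maps
$$(R')^{\wedge(k+1)}\wedge i^{\square k}\qquad\text{or}\qquad R'\wedge(i^{\square k}/\Sigma_k),\qquad k\ge1.$$
The first is the associative case [SS, proof of Lemma 6.2], and the second is the commutative case [Wh, Appendix B].

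Both $i^{\square k}$ and $i^{\square k}/\Sigma_k$ are cells. The latter has data $V^k$, $\Sigma_k\wr H$ and $(B,A)^k$. Colimits of chains of rings are formed in spectra, so the lemma follows by transfinite induction. ∎

Let $R$ be cellular, with a chosen cell structure on $\eta$. Call a label $(P,y)$ *primitive* if $y$ lies in an open cell of $\eta$ with $\dim V=\dim P$. In particular, the unit label is not primitive.

Call a configuration *reduced* if its labels are primitive and their positions are distinct. We write it as $(u;(\ell_z)_{z\in S})$, where $S\subset S^1$ is finite and possibly empty. Isometries preserve primitive labels and the cells to which they belong.

**Lemma 3.** *Let $R$ be cellular.*

1. *Reduced configurations in $Z$ correspond bijectively to the non-base points of $T(Z)$.*
2. *A set of reduced configurations lies in a compact subset of $T(Z)$ if and only if the number of labels is bounded and the labels come from finitely many cells of $\eta$.*

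*Proof.* The zeroth simplicial skeleton of $T$ is $R$. Degeneracies insert units, so the $q$th skeleton is obtained from the previous one by a pushout of
$$(R\wedge\eta^{\square q})\ \square\ (\partial\Delta^q_+\to\Delta^q_+).$$
Thus $*\to T$ is cellular. It has one cell for each list $(e_0,\dots,e_q)$, where $e_1,\dots,e_q$ are cells of $\eta$ and $e_0$ is either a cell of $\eta$ or the cell $\mathbb S$. At level $Z$, the corresponding open cell is
$$\mathring\Delta^q\times\Big(\mathcal J^\circ(V_0\oplus\dots\oplus V_q,Z)\times_{\prod H_i}\prod(B_i\smallsetminus A_i)\Big).$$

A point of this set consists of distinct, cyclically ordered positions $1,z_1,\dots,z_q$, mutually orthogonal subspaces $P_i$, a vector $u$ orthogonal to them, and elements
$$y_i\in\mathrm{Isom}(V_i,P_i)\times_{H_i}(B_i\smallsetminus A_i).$$
After deleting the unit label when $e_0=\mathbb S$, this is exactly a reduced configuration with labels in the given cells. Now apply (C1) and (C2). ∎

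## 4. The fixed points of $T$

### The diagonal

Fix a $G$-representation $V$. Let $\mathbb C(j)$ be $\mathbb C$ with $g$ acting as $g^j$, and put
$$D=\tilde V\otimes_{\mathbb R}\big(\mathbb C(1)\oplus\dots\oplus\mathbb C(n-1)\big).\tag{5}$$
Then $D^C=0$. For $z\in S^1$, define
$$\iota_z\colon V\longrightarrow\tilde V\oplus D,\qquad\iota_z(v)=\tfrac1n\,v\otimes(1,z,\dots,z^{n-1}).\tag{6}$$
Direct calculation gives
$$\langle\iota_zv,\iota_{z'}v'\rangle=\langle v,v'\rangle\cdot\tfrac1n\,\mathrm{Re}\sum_{j=0}^{n-1}(z/z')^j,\qquad\sum_{z^n=w}\iota_zv=(v,0),\qquad g\,\iota_z=\iota_{gz}\,g^n .\tag{7}$$
In particular, the maps $\iota_z$ with $z^n=w$ are $n$ isometric embeddings with mutually orthogonal images. They replace the $n$ inclusions $V\to V^{\oplus n}$. Unlike those inclusions, they require no numbering of the $n$th roots of $w$.

For any ring spectrum $R$, define
$$\delta\colon T(V)\longrightarrow T(\tilde V\oplus D)^C$$
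as follows: *keep $u$, and replace each label $\ell$ at $w$ by the labels $\iota_z\ell$ at the $n$ points $z$ with $z^n=w$.* Labels at a common position keep their order.

By the first identity in (7), the result is a configuration. The rule respects (R1) by the second identity, and it clearly respects (R2) and (R3).

The map $\delta$ is continuous because it lifts to a continuous map between the wedges (4). The lift divides the arc lengths by $n$ and repeats them, repeats the $y_i$, keeps $u$, and composes the embeddings with the $\iota_z$.

The third identity gives $g\,\delta(x)=\delta(g^nx)$ in $T(\tilde V\oplus D)$. So $\delta$ lands in the $C$-fixed points and is a $G$-map. Finally, for every morphism $(\beta,v)$ of $\mathcal J$ we have $\delta\circ(\beta,v)_*=(\beta\otimes1,v)_*\circ\delta$. By (3), these maps define a map of orthogonal $G$-spectra
$$\delta_n\colon T\longrightarrow\Phi_nT,$$
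natural in all ring spectra $R$.

### The transfer

Now let $R$ be cellular and let $Z=\tilde V\oplus W$. Consider the linear map
$$\tau=\sum_{g\in C}g\colon Z\longrightarrow\phi Z=V.$$
It is $n$ times the projection to the first summand, and it satisfies
$$\langle\tau a,\tau b\rangle_V=\sum_{g\in C}\langle ga,b\rangle_Z.\tag{8}$$

Let $\xi=(u;(\ell_z)_{z\in S})$ be a reduced configuration in $Z$, with $\ell_z=(Q_z,y_z)$. Its translates are also reduced. By the uniqueness in Lemma 3, $\xi$ is $C$-fixed exactly when
$$u\in\tilde V,\qquad CS=S,\qquad\ell_{gz}=g\ell_z\quad\text{for all }g\in C,\ z\in S.$$

Suppose this holds. The group $C$ acts freely on $S$, and the $Q_z$ are mutually orthogonal. So (8) shows that:

- $\tau$ is isometric on each $Q_z$;
- $\tau Q_z\perp\tau Q_{z'}$ when $z^n\ne z'^n$;
- $\tau Q_z\perp u$.

Moreover, $\tau\ell_z$ depends only on $z^n$. We therefore obtain a reduced configuration in $V$,
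$$t(\xi)=\big(u;\ \tau\ell_z\text{ at }z^n\big),\tag{9}$$
with one label for each $C$-orbit in $S$. Setting $t(*)=*$ gives a function $t\colon T(\tilde V\oplus W)^C\to T(V)$.

We have $\tau\circ(1\oplus\lambda)=\tau$ for $\lambda\in L(W_1,W_2)$, and $\tau\iota_z=\mathrm{id}$. Hence
$$t\circ(1\oplus\lambda)_*=t,\qquad t\circ\delta=\mathrm{id}.\tag{10}$$

### The main calculation

For a reduced configuration $x\in T(V)$ with label spaces $P_w$, let $D_x$ be the projection of $\bigoplus_z\iota_zP_{z^n}$ to $D$. Put $D_*=0$.

**Proposition 4.** *Let $R$ be cellular and suppose $W\supset D$. The $G$-map*
$$\mu\colon L(D,W)\times T(V)\longrightarrow T(\tilde V\oplus W)^C,\qquad\mu(\lambda,x)=(1\oplus\lambda)_*\,\delta(x),$$
*is a quotient map. Moreover, $\mu(\lambda,x)=\mu(\lambda',x')$ if and only if $x=x'$ and $\lambda=\lambda'$ on $D_x$.*

*Proof.* **Fibres.** By (10), $t\mu(\lambda,x)=x$, so $\mu(\lambda,x)$ determines $x$. Suppose $x\neq *$, and let $Q_z$ be the label spaces of the reduced configuration $\mu(\lambda,x)$. Then
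$$(1\oplus\lambda)\iota_z\colon P_{z^n}\to Q_z$$
is the inverse of $\tau|_{Q_z}$. So it too is determined by $\mu(\lambda,x)$. These maps together determine $\lambda|_{D_x}$. Conversely, $x$ and $\lambda|_{D_x}$ clearly determine $\mu(\lambda,x)$.

**Surjectivity.** Let $\xi$ be a fixed reduced configuration with label spaces $Q_z$. Put $x=t(\xi)$, so that $P_{z^n}=\tau Q_z$. The maps $\iota_z\tau|_{Q_z}$ sum to a $C$-equivariant isometric isomorphism
$$f\colon\bigoplus_zQ_z\longrightarrow\bigoplus_z\iota_zP_{z^n},$$
which carries the labels of $\xi$ to those of $\delta(x)$.

Each side is a $C$-subrepresentation. It is therefore the sum of its intersection with $\tilde V$ and its intersection with $W$ or $D$, respectively. Since $\tau f=\tau$, the map $f$ is the identity on the first summand. Thus $f^{-1}=1\oplus\lambda_0$ for a $C$-equivariant isometric embedding $\lambda_0\colon D_x\to W$.

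The orthogonal complements of $D_x$ and of $\lambda_0D_x$ in $W$ are isomorphic $C$-representations. So $\lambda_0$ extends to some $\lambda\in L(D,W)$, and then $\mu(\lambda,x)=\xi$.

**Topology.** The configuration $\mu(\lambda,x)$ has $n$ times as many labels as $x$, and they come from the same cells. Let $K$ be a compact subset of the target. By Lemma 3(2) and the compactness of $L(D,W)$, the closed set $\mu^{-1}K$ is compact.

If $\mu^{-1}F$ is closed, it follows that $F\cap K=\mu(\mu^{-1}F\cap\mu^{-1}K)$ is closed for every such $K$. Hence $F$ is closed. ∎

## 5. Proof of the theorem

We show that $\delta_n$ is an isomorphism and that $t_n=\delta_n^{-1}$ has the stated properties. Naturality of $t_n$ then follows from that of $\delta_n$. All these assertions pass to retracts, so by Lemma 2 we may assume that $R$ is cellular.

**The isomorphism.** If $W\supset D$, then $t$ is a continuous $G$-map, because $\mu$ is a quotient map and $t\mu$ is a projection. For general $W$, use (10) and the inclusion $W\subset W\oplus D$.

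By (3) and (10), $t$ induces a continuous map $(\Phi_nT)(V)\to T(V)$ that is left inverse to $\delta_n$. By (3) and the surjectivity of $\mu$, the map $\delta_n$ is surjective at level $V$. So $\delta_n$ is an isomorphism, and its inverse $t_n$ is given by (9).

**Identity (1).** It suffices to evaluate both sides on a reduced configuration in $T(Z)^{C_{mn}}$. Both sides keep $u$, and both send the position $z$ to $(z^n)^m=z^{mn}$. They agree on labels because summing over $C_n$ and then over $C_{mn}/C_n$ is summing over $C_{mn}$.

**The derived statement.** Fix $V$. Choose the $U_k$ of §2 so that $U_1\supset D$ and $U_{k+1}\supset U_k\oplus D$. Put $X_k=T(\tilde V\oplus U_k)^C$. For $\lambda\in L(D,U_k)$ and $0\le\theta\le\pi/2$, let
$$\lambda_\theta=(\cos\theta\cdot\lambda,\ \sin\theta\cdot\mathrm{id}_D)\in L(D,U_k\oplus D)\subset L(D,U_{k+1}).$$
The restriction of $\lambda_\theta$ to $D_x$ depends only on $\theta$ and $\lambda|_{D_x}$. By Proposition 4, the formula
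$$\big(\mu(\lambda,x),\theta\big)\longmapsto\mu(\lambda_\theta,x)$$
therefore defines a $G$-homotopy $X_k\times[0,\pi/2]\to X_{k+1}$ over $T(V)$.

This homotopy starts at the transition map. It ends at $\sigma_kt$, where $\sigma_k=\mu\big((0,\mathrm{id}_D),-\big)$. Thus $\mathrm{Tel}\,T(V)$ is $G$-homotopy equivalent, over $T(V)$, to the telescope of
$$X_1\xrightarrow{t}T(V)\xrightarrow{\sigma_1}X_2\xrightarrow{t}T(V)\xrightarrow{\sigma_2}\cdots.$$
Since $t\sigma_k=\mathrm{id}$, the map $t\colon\mathrm{Tel}\,T(V)\to T(V)$ is a $G$-homotopy equivalence.

Now consider the commutative square
$$\begin{array}{ccc}
\mathrm{Tel}\,T^c(V)&\longrightarrow&\mathrm{Tel}\,T(V)\\
\downarrow&&\downarrow\\
(\Phi_nT^c)(V)&\longrightarrow&(\Phi_nT)(V)\cong T(V).
\end{array}$$
The top map is a weak $G$-equivalence because $T^c\to T$ is a level equivalence. The left map is one by Lemma 1. We have just shown that the right map is one. Hence so is the bottom map. ∎

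**Remark.** These are the structure maps of [ABGHLM]. Their diagonal places the $n$ copies of a label in the $n$ summands of $V^{\oplus n}$. The map $\tau$ identifies each summand with the diagonal copy of $V$, so (9) undoes their diagonal as well.

## Appendix. The inner product on $Z^C$

This appendix is not used in the proof. Let $\Phi_n^\circ$ be defined like $\Phi_n$, but with the inner product on $Z^C$ simply restricted from $Z$. The two functors have naturally $G$-homeomorphic levels. They differ only by a rescaling of the suspension coordinates. I recall such square-root rescalings from work of Schwede and Wimmer on norm maps, and claim no novelty for the device.

In this convention, (9) becomes
$$t_n^\circ(\xi)=\big(u/\sqrt n;\ (\tau/\sqrt n)\,\ell_z\text{ at }z^n\big).$$
The maps $t_n^\circ\colon(\Phi_n^\circ T)(V)\to T(V)$ are still natural $G$-homeomorphisms satisfying (1). However, they carry the action of $(\alpha,u)$ to that of $(\alpha,u/\sqrt n)$.

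**The theorem for $\Phi_n^\circ$.** Define a spectrum $\hat T$ by
$$\hat T(V)=(\mathbb R_{>0})_+\wedge T(V),\qquad(\alpha,u)_*(c,x)=\big(c,(\alpha,cu)_*x\big).$$
The inclusion $T\to\hat T$ at $c=1$ is a natural map of spectra and a levelwise $G$-homotopy equivalence. By (3), it remains one after applying $\Phi_n^\circ$. The maps
$$(c,\xi)\longmapsto(c/\sqrt n,\ t_n^\circ\xi)$$
are isomorphisms of spectra $\Phi_n^\circ\hat T\to\hat T$ that satisfy (1). The derived condition follows from the theorem, using $T^c\to\hat T$ as the cofibrant replacement. So $\hat T$ is naturally cyclotomic for $\Phi_n^\circ$.

**The statement about $T$ itself requires the normalization.** Let $n>1$. We claim that, on either class of cofibrant rings, no natural map of spectra $\Phi_n^\circ T(R)\to T(R)$ is nontrivial for $R=\mathbb S$.

Suppose there is one. Using $t_n^\circ$, regard it as a natural family of self-maps $\psi$ of the spaces $T(R)(V)$. On $T(\mathbb S)(\mathbb R)=S^{\mathbb R}$, compatibility with suspension forces $\psi(v)=\sqrt n\,v$.

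Let $R$ be the free associative or free commutative ring spectrum on a point $y\in R(\mathbb R)$. For $v\in\mathbb R$, let $f_v\colon R\to\mathbb S$ send $y$ to $v$. By Lemma 3, a non-base point of $T(R)(\mathbb R)$ has either no labels or the single label $(\mathbb R,(\pm1)_*y)$. So for each $x\in T(R)(\mathbb R)$, the function $v\mapsto T(f_v)(x)$ is constant or equal to $\pm v$. For $x=\psi(y)$, naturality makes it $\sqrt n\,v$. This is a contradiction.
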